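# A short proof of the increase of mass in homogenized magneto-elastodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briane and Casado-Díaz proved that an oscillating magnetic field increases the effective mass of an elastic body. We prove their main homogenization theorem, at full strength, by inserting two test functions in one weak formulation. We also give a short proof of their complementary light-cone description of the limit Lorentz force, with explicit constants. That description needs an energy property of the limit equation which the original proof uses without justification. We verify the property for a natural class of fields and show that the description can fail without it.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be smooth and bounded. Let $Q=(0,T)\times\Omega$, $\rho>0$ and $p>N$. Let $A$ be a constant, symmetric, positive definite tensor acting on symmetric matrices. Function spaces are vector- or matrix-valued as appropriate, $u'=\partial_tu$, and $e(u)$ is the symmetrized gradient. Put
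$$V=H^1_0(\Omega),\qquad X=L^1(0,T;L^2(\Omega)),\qquad Y=X^*=L^\infty(0,T;L^2(\Omega)),$$
$$a(u,v)=\langle\mathcal Au,v\rangle=\int_\Omega Ae(u):e(v).$$

The magnetic field is $B_\varepsilon=F_\varepsilon(x)+G_\varepsilon(t,x)+H_\varepsilon(t,x)$. Its three terms are skew-symmetric matrices, bounded for each $\varepsilon$, with
$$F_\varepsilon\rightharpoonup0\ \text{in }W^{-1,p}(\Omega),\qquad G_\varepsilon\overset*\rightharpoonup0\ \text{in }L^\infty(Q),\qquad H_\varepsilon\to H\ \text{in }H^1(0,T;W^{-1,p}(\Omega)).\tag1$$
Write
$$P_\varepsilon v=\rho v''+\mathcal Av+B_\varepsilon v',\qquad \mathsf E(v^0,v^1)=Ae(v^0):e(v^0)+\rho|v^1|^2 .$$
For $h\in X$ and initial data in $V\times L^2$, the equation $P_\varepsilon v=h$ has a unique solution in $C^0([0,T];V)\cap C^1([0,T];L^2)$, and
$$\frac d{dt}\int_\Omega\mathsf E(v,v')=2\int_\Omega h\cdot v'.\tag2$$
This is the classical theory of the wave equation [LM, Ch. 3, §8], with a bounded perturbation that does no work.

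The added mass is defined as in [BC]. Let $w^j_\varepsilon\in V$ solve
$$\mathcal Aw^j_\varepsilon+F_\varepsilon e_j=0,\qquad 1\le j\le N.\tag3$$
By the $W^{1,p}$ estimate for $\mathcal A$, we have $w^j_\varepsilon\rightharpoonup0$ in $W_0^{1,p}$. Along a subsequence,
$$Ae(w_\varepsilon^j):e(w_\varepsilon^k)\rightharpoonup M_{jk}\quad\text{in }L^{p/2}(\Omega),\tag4$$
where $M$ is symmetric and nonnegative. The effective mass is $R=\rho I+M$.

### Meaning of the limit equation

Set $q=2p/(p-2)$, so that $\frac1p+\frac1q=\frac12$ and $q'=2p/(p+2)$. Since $p>N$, the embedding $V\subset L^q$ is compact. The product rule and Hölder's inequality give
$$\|u\otimes v\|_{W_0^{1,p'}}\le C\big(\|u\|_V\|v\|_{L^q}+\|u\|_{L^q}\|v\|_V\big).\tag5$$
Thus a matrix in $W^{-1,p}$ maps $V$ into $V^*=H^{-1}$, and $Hy'$ means $(Hy)'-H'y$.

Let $L^2_R$ be the space with squared norm $\int_\Omega Rv\cdot v$. It contains $V$ densely. A *finite-energy solution* of
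$$Ry''+\mathcal Ay+Hy'=h,\qquad h\in X,\tag6$$
is a distributional solution with $y\in L^\infty(0,T;V)$ and $y'\in L^\infty(0,T;L^2_R)$. For such a solution, $y$ is weakly continuous in $V$ and $Ry'+Hy\in W^{1,1}(0,T;V^*)$. Hence $y'$ is weakly continuous in $L^2_R$, and the initial values make sense.

### The main theorem

**Theorem 1** ([BC, Theorem 4.1]). *Assume (1) and (4). Let $P_\varepsilon u_\varepsilon=f_\varepsilon$ with initial data $(u^0_\varepsilon,u^1_\varepsilon)$, where*
$$f_\varepsilon\rightharpoonup f\ \text{in }X,\qquad u_\varepsilon^0\rightharpoonup u^0\ \text{in }V,\qquad u^1_\varepsilon\rightharpoonup u^1\ \text{in }L^2 .$$
*Then, along a subsequence,*
$$u_\varepsilon\overset*\rightharpoonup u\ \text{in }L^\infty(0,T;V)\cap W^{1,\infty}(0,T;L^2),\qquad G_\varepsilon u_\varepsilon'\overset*\rightharpoonup g\ \text{in }Y,\qquad F_\varepsilon u^0_\varepsilon\rightharpoonup M\zeta\ \text{in }V^*,$$
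*where $\zeta$ is measurable, $M\zeta\in L^{2p/(p+2)}(\Omega)$ and $M\zeta\cdot\zeta\in L^1(\Omega)$. Moreover $Mu'\cdot u'\in L^\infty(0,T;L^1(\Omega))$, and*
$$(\rho I+M)u''+\mathcal Au+Hu'+g=f,\qquad u(0)=u^0,\qquad u'(0)=(\rho I+M)^{-1}(\rho u^1+M\zeta).$$

In [BC], $f_\varepsilon$ is required to converge strongly. Otherwise the statement is the same. All references to statements in [BC] are to its arXiv version.

### Previous work

Tartar [T1] introduced correctors of the type (3), with his method of oscillating test functions, for a stationary Stokes problem with a Coriolis term. Briane and Gérard [BG] revisited that problem. Nonlocal limits for periodic wave equations were obtained in [CCMM].

The only proof of Theorem 1 that I know is the one in [BC]. It uses:

- a strong corrector theorem for an auxiliary stationary problem (Theorem 3.1 there);
- a duality and approximation argument to construct $\zeta$ (Lemma 3.2);
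- two successive time averages, later removed by two limits;
- a separate argument for the convergence of the momentum at each time;
- a time discretization to bound $Mu'\cdot u'$ (Lemma 5.8).

### What is new

**Section 2 is a complete proof of Theorem 1 that needs none of these five steps.** We apply Tartar's method directly to the evolution equation in conservation form. One oscillating test function shows that $F_\varepsilon u_\varepsilon\rightharpoonup Mu'$. One fixed test function then gives the equation and its initial condition together. Both integrability statements come from completing a square. Beyond the facts recalled above, we use only Korn's inequality and the compact Sobolev embeddings.

The remaining sections are not needed for Theorem 1. They concern the further description of $g$ in [BC, Theorems 5.9 and 5.14]. Section 3 proves that description under an energy hypothesis (E) on equation (6). Section 4 shows that it is false under (1) alone.

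## 2. Proof of Theorem 1

For vector fields $\phi$ and $v$, put
$$W_\varepsilon\phi=\sum_j\phi_jw^j_\varepsilon,\qquad \Sigma_\varepsilon\phi=\sum_j\phi_j\,e(w^j_\varepsilon),\qquad m_\varepsilon(v)=\big(Ae(v):e(w^j_\varepsilon)\big)_{j=1}^N .$$
Then $m_\varepsilon(v)\cdot\phi=Ae(v):\Sigma_\varepsilon\phi$ and $\|m_\varepsilon(v)\|_{L^{q'}}\le C\|v\|_V$. Since $p>N$, $w^j_\varepsilon\to0$ uniformly. Therefore, for each $\phi\in V$,
$$W_\varepsilon\phi\rightharpoonup0\ \text{in }V,\qquad e(W_\varepsilon\phi)-\Sigma_\varepsilon\phi\to0\ \text{in }L^2.\tag7$$

The next two lemmas concern arbitrary sequences and involve no equation for them. The underlying computations are of Tartar's type, and variants appear in [BC, §3].

**Lemma 1.** *If $v_\varepsilon\rightharpoonup v$ in $V$ and $\phi\in V$, then*
$$\langle F_\varepsilon v_\varepsilon,\phi\rangle=\int_\Omega m_\varepsilon(v_\varepsilon)\cdot\phi+o(1),\tag8$$
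$$\langle F_\varepsilon v_\varepsilon,W_\varepsilon\phi\rangle\to-\int_\Omega Mv\cdot\phi.\tag9$$

*Proof.* By skew-symmetry and (3),
$$\langle F_\varepsilon v_\varepsilon,\phi\rangle=-\sum_j\int_\Omega F_\varepsilon e_j\cdot(\phi_jv_\varepsilon)=\int_\Omega m_\varepsilon(v_\varepsilon)\cdot\phi+\sum_j\int_\Omega Ae(w^j_\varepsilon):(v_\varepsilon\otimes\nabla\phi_j).$$
In the last sum, the first factor tends weakly to $0$ in $L^p$ and the second converges strongly in $L^{p'}$. This proves (8).

By (5), $(v_\varepsilon-v)\otimes W_\varepsilon\phi\to0$ strongly in $W_0^{1,p'}$, so we may replace $v_\varepsilon$ by $v$ in (9). Now use skew-symmetry, then (8) and (7), then (4):
$$\langle F_\varepsilon v,W_\varepsilon\phi\rangle=-\langle F_\varepsilon W_\varepsilon\phi,v\rangle=-\int_\Omega A\Sigma_\varepsilon\phi:\Sigma_\varepsilon v+o(1)\to-\int_\Omega M\phi\cdot v.\qquad\square$$

**Lemma 2.** *Let $O=\Omega$, or $O=I\times\Omega$ with $I\subset(0,T)$ an interval. Suppose that $e(v_\varepsilon)$ is bounded in $L^2(O)$ and $m_\varepsilon(v_\varepsilon)\rightharpoonup m$ in $L^{q'}(O)$. Then $m=M\zeta$ for a measurable $\zeta$, and*
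$$\int_OM\zeta\cdot\zeta\le L:=\liminf_{\varepsilon\to0}\int_OAe(v_\varepsilon):e(v_\varepsilon).$$

*Proof.* For bounded $\psi$, expand $A(e(v_\varepsilon)-\Sigma_\varepsilon\psi):(e(v_\varepsilon)-\Sigma_\varepsilon\psi)\ge0$ and pass to the limit. This gives
$$\int_O(2m\cdot\psi-M\psi\cdot\psi)\le L.$$
Take $\psi_k=1_{\{|m|\le k\}}(M+k^{-1})^{-1}m$. Since $M\psi_k\cdot\psi_k\le m\cdot\psi_k$, we get $\int_Om\cdot\psi_k\le L$.

Let $M^+$ be the pointwise pseudo-inverse of $M$. As $k\to\infty$, $m\cdot\psi_k$ increases to $M^+m\cdot m$ where $m\in\operatorname{ran}M$, and to $+\infty$ elsewhere. By monotone convergence, $\zeta=M^+m$ has the required properties. $\square$

**Proof of Theorem 1.** By (2), $u_\varepsilon$ is bounded in $L^\infty(0,T;V)\cap W^{1,\infty}(0,T;L^2)$. Extract a subsequence along which $u$ and $g$ exist and
$$m_\varepsilon(u_\varepsilon)\overset*\rightharpoonup m\ \text{in }L^\infty(0,T;L^{q'}),\qquad m_\varepsilon(u^0_\varepsilon)\rightharpoonup m^0\ \text{in }L^{q'}.$$
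Since $u_\varepsilon(t)=u_\varepsilon^0+\int_0^tu_\varepsilon'$, we have $u_\varepsilon(t)\rightharpoonup u(t)$ in $V$ for every $t$, and $u(0)=u^0$. So Lemma 1 applies at each time. By dominated convergence it also applies under time integrals.

By Lemma 2, $m^0=M\zeta$ with $M\zeta\cdot\zeta\in L^1$. By (8), $F_\varepsilon u^0_\varepsilon\rightharpoonup M\zeta$ in $V^*$.

*The weak formulation.* Write the equation as
$$(\rho u_\varepsilon'+F_\varepsilon u_\varepsilon+H_\varepsilon u_\varepsilon)'+\mathcal Au_\varepsilon=f_\varepsilon-G_\varepsilon u_\varepsilon'+H_\varepsilon'u_\varepsilon .$$
The product rule for $H_\varepsilon u_\varepsilon$ follows from (5) by mollifying $u_\varepsilon$ in time. For $\psi\in V$ and $\theta\in C^1[0,T]$ with $\theta(T)=0$, we obtain
$$\int_0^T\big[\theta\,a(u_\varepsilon,\psi)-\theta'\langle F_\varepsilon u_\varepsilon,\psi\rangle\big]dt-\theta(0)\langle F_\varepsilon u_\varepsilon^0,\psi\rangle=\Gamma_\varepsilon(\psi),\tag{10}$$
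where
$$\Gamma_\varepsilon(\psi)=\int_0^T\big[\theta'\langle\rho u_\varepsilon'+H_\varepsilon u_\varepsilon,\psi\rangle+\theta\langle f_\varepsilon-G_\varepsilon u_\varepsilon'+H'_\varepsilon u_\varepsilon,\psi\rangle\big]dt+\theta(0)\langle\rho u^1_\varepsilon+H_\varepsilon(0)u^0_\varepsilon,\psi\rangle .$$
Let $\Gamma$ be the same expression formed with the limits $u,H,f,g,u^0,u^1$. Then
$$\psi_\varepsilon\rightharpoonup\psi\ \text{in }V\quad\Longrightarrow\quad\Gamma_\varepsilon(\psi_\varepsilon)\to\Gamma(\psi),$$
because each term pairs a weakly convergent factor with a strongly convergent one. For the terms without $H_\varepsilon$, use $\psi_\varepsilon\to\psi$ in $L^2$. For the others, $H_\varepsilon$, $H_\varepsilon'$ and $H_\varepsilon(0)$ converge strongly by (1), while by (5), $u_\varepsilon(t)\otimes\psi_\varepsilon\rightharpoonup u(t)\otimes\psi$ in $W^{1,p'}_0$ for every $t$, with a uniform bound.

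*First test function.* Take $\psi=W_\varepsilon\phi$ in (10), with $\phi\in V$ and $\theta\in C_c^1(0,T)$. The right side tends to $\Gamma(0)=0$. By (7) and (9), the limit is
$$\int_Q(\theta\,m+\theta'Mu)\cdot\phi=0 .$$
Hence $\int_0^T\theta m\,dt=M\int_0^T\theta u'\,dt$ a.e. in $\Omega$. Letting $\theta$ run through a countable dense family gives
$$m=Mu'\quad\text{a.e. in }Q.\tag{11}$$

*Second test function.* Take $\psi=\phi\in V$ fixed. By (8) and (11), the limit of (10) is
$$\int_0^T\big[\theta\,a(u,\phi)-\theta'\langle Mu',\phi\rangle\big]dt-\theta(0)\langle M\zeta,\phi\rangle=\Gamma(\phi).$$
This says exactly that
$$(Ru'+Hu)'+\mathcal Au=f-g+H'u,\qquad (Ru'+Hu)(0)=\rho u^1+M\zeta+H(0)u^0 .$$
These are the asserted equation and initial velocity.

*Finite energy.* Since $m_\varepsilon(u)\rightharpoonup0$, (11) gives $m_\varepsilon(u_\varepsilon-u)\rightharpoonup Mu'$. The quantity $M\xi\cdot\xi$ depends only on $M\xi$. So Lemma 2 gives, for every interval $I\subset(0,T)$,
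$$\int_I\int_\Omega Mu'\cdot u'\le\liminf_{\varepsilon\to0}\int_Ia(u_\varepsilon-u,u_\varepsilon-u)\,dt\le C|I|.\tag{12}$$
Thus $Mu'\cdot u'\in L^\infty(0,T;L^1(\Omega))$. Theorem 1 is proved. $\square$

## 3. Complement: the nonlocal force

Let $\mathsf E^*(v^0,v^1)=Ae(v^0):e(v^0)+Rv^1\cdot v^1$. We use the following property of the limit equation.

**(E)** *Finite-energy solutions of (6) are determined by their data, and they satisfy, for a.e. $t$,*
$$\int_\Omega\mathsf E^*(y,y')(t)\ge\int_\Omega\mathsf E^*(y,y')(0)+2\int_0^t\!\!\int_\Omega h\cdot y'.$$

Both parts follow if the energy identity holds for (6). In the proof of [BC, Theorem 5.3], a localized energy identity for the limit equation is asserted by analogy with the case $\varepsilon>0$. Section 4 shows that (E) is not automatic. It does hold, for instance, when $H$ is bounded or independent of time.

**Lemma 3.** *(E) holds if $H=H_0(x)+H_1(t,x)$ with skew-symmetric $H_0\in W^{-1,p}$ and $H_1\in L^1(0,T;L^\infty)$.*

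*Proof.* The term $H_1y'$ belongs to $X$ and is orthogonal to $y'$. It can therefore be absorbed in $h$ without changing the work.

Let $y_\delta(t)$ be a smooth average of $y$ over $(t,t+\delta)$. The remaining coefficients do not depend on time, so $y_\delta$ solves the equation with the averaged force. Testing with $y_\delta'\in V$ gives the energy identity for $y_\delta$. As $\delta\to0$, the work converges, and so does the energy at a.e. $t$. Also $(y_\delta,y_\delta')(0)\rightharpoonup(y,y')(0)$ in $V\times L^2_R$. The inequality follows by lower semicontinuity.

If the initial data vanish, extend $y$ and $h$ by zero to $t<0$ and start from $t=-\delta$. This gives equality, and hence uniqueness. $\square$

Let $\gamma=\sup_\varepsilon\|G_\varepsilon\|_\infty$ and $c=\sqrt{\|A\|/\rho}$. Here $\|A\|$ is the operator norm or any larger number, such as the Frobenius norm used in [BC]. The backward cone with vertex $(S,\bar x)\in(0,T)\times\overline\Omega$ has sections
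$$D_t=\Omega\cap B(\bar x,c(S-t)).$$
Following [BC], define the defect $\mu^0$ of the initial energy, along a subsequence, by
$$\mathsf E(u^0_\varepsilon,u^1_\varepsilon)\overset*\rightharpoonup\mu^0+\mathsf E^*(u^0,u'(0))\quad\text{as measures on }\overline\Omega .$$

**Theorem 2.** *Assume (1), (4) and (E). There are a subsequence, independent of the data, and a bounded linear operator $\mathcal G:X\to Y$ with the following properties.*

*(a) For every $w\in X$, every cone and a.e. $s\in(0,S)$,*
$$\|\mathcal Gw(s)\|_{L^2(D_s)}\le\frac{\gamma^2}\rho\int_0^s\|w(t)\|_{L^2(D_t)}\,dt,\qquad\int_0^s\!\!\int_{D_t}\mathcal Gw\cdot w\ge0.\tag{13}$$

*(b) Suppose $f_\varepsilon\to f$ strongly in $X$, and $u,g,\mu^0$ are obtained along any further subsequence. Then, for every cone and a.e. $s\in(0,S)$,*
$$\|(g-\mathcal Gu')(s)\|^2_{L^2(D_s)}\le\frac{\gamma^2}\rho\,\mu^0(\overline{D_0}).\tag{14}$$

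*(c) There is an absolutely continuous measure $\Lambda$ on $Q$, with values in $L^2(Q)^{N\times N}$, such that every $w\in L^2(Q)$ is $\Lambda$-integrable and $\mathcal Gw=\int_Qd\Lambda\,w$. For measurable $E\subset Q$, the function $\Lambda(E)$ vanishes at almost every point whose backward cone meets $E$ in a null set.*

In [BC], $\mathcal G$ is built by penalization and several successive limits, after an analysis of the energy flux on averaged cones. We instead invert one Volterra operator and use only the classical cone inequality at fixed $\varepsilon$. Obtaining memory terms from weak limits of solution operators is an established idea; see [T2, W]. Splitting off a well-prepared solution goes back to [BFM].

*Proof.* **Two standard facts.** First, if $P_\varepsilon v=h$, then
$$\int_{D_s}\mathsf E(v,v')(s)\le\int_{D_0}\mathsf E(v,v')(0)+2\int_0^s\!\!\int_{D_t}h\cdot v'.\tag{15}$$
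To see this, let $\chi$ be a Lipschitz weight. Testing with $\chi v'$, which is justified by mollification in time, gives
$$\frac d{dt}\int_\Omega\chi\,\mathsf E(v,v')=\int_\Omega\big[\chi'\,\mathsf E(v,v')-2(Ae(v)v')\cdot\nabla\chi+2\chi\,h\cdot v'\big].$$
Take $\chi=\lambda(c(S-t)-|x-\bar x|)$ with $\lambda$ smooth and nondecreasing. Since $2|Ae(v)v'|\le c\,\mathsf E(v,v')$, the first two terms have a nonpositive sum. Letting $\lambda\uparrow1_{(0,\infty)}$ gives (15).

Second, if $k_\varepsilon\overset*\rightharpoonup k$ in $Y$, then
$$\|k(s)\|_{L^2(D_s)}\le\limsup_{\varepsilon\to0}\|k_\varepsilon(s)\|_{L^2(D_s)}\quad\text{for a.e. }s,\tag{16}$$
and likewise with $\Omega$ in place of $D_s$. This follows by integrating the squares over an arbitrary interval and using weak lower semicontinuity and Fatou's lemma.

**Construction of $\mathcal G$.** Let $\mathcal S_\varepsilon h=v'$, where $P_\varepsilon v=h$ with zero initial data. By (2),
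$$\|\mathcal S_\varepsilon h(t)\|_{L^2}\le\rho^{-1}\int_0^t\|h\|_{L^2}.$$
Since $X$ is separable, there is a subsequence along which
$$G_\varepsilon\mathcal S_\varepsilon h\overset*\rightharpoonup K_1h,\qquad G_\varepsilon\mathcal S_\varepsilon G_\varepsilon h\overset*\rightharpoonup K_2h\qquad\text{in }Y,\text{ for all }h\in X.$$
By (16), $\|K_1h(t)\|_{L^2}\le(\gamma/\rho)\int_0^t\|h\|_{L^2}$. Hence $\|K_1^n\|_{Y\to Y}\le(\gamma T/\rho)^n/n!$, and $I-K_1$ is invertible on $Y$. Define
$$\mathcal G=-(I-K_1)^{-1}K_2 .$$

Given $w\in X$, let $z_\varepsilon$ solve $P_\varepsilon z_\varepsilon=\mathcal Gw-G_\varepsilon w$ with zero initial data. Then
$$G_\varepsilon z_\varepsilon'\overset*\rightharpoonup K_1\mathcal Gw-K_2w=\mathcal Gw,\qquad z_\varepsilon'\overset*\rightharpoonup0.\tag{17}$$
For the second limit, note that $G_\varepsilon w\rightharpoonup0$ in $X$. By Theorem 1, every limit point of $z_\varepsilon$ solves (6) with zero data and force $\mathcal Gw-\mathcal Gw=0$. It vanishes by (E).

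**Proof of (a).** By (15), skew-symmetry and (17),
$$\rho\|z_\varepsilon'(s)\|_{L^2(D_s)}^2\le2\int_0^s\!\!\int_{D_t}\big(\mathcal Gw\cdot z_\varepsilon'+w\cdot G_\varepsilon z_\varepsilon'\big)\to2\Psi(s),\qquad\Psi(s):=\int_0^s\!\!\int_{D_t}\mathcal Gw\cdot w .$$
So $\Psi\ge0$, and (16) gives $\|\mathcal Gw(s)\|_{L^2(D_s)}\le\gamma\sqrt{2\Psi(s)/\rho}$. Therefore $\Psi'\le\gamma\sqrt{2\Psi/\rho}\,\|w\|_{L^2(D_s)}$. Integrating,
$$\sqrt{\Psi(s)}\le\frac{\gamma}{\sqrt{2\rho}}\int_0^s\|w(t)\|_{L^2(D_t)}\,dt,$$
which proves (13).

**Proof of (b).** Write $v^1=u'(0)$, so that $Rv^1=\rho u^1+M\zeta$. For $\phi\in V$, let $U_\varepsilon^\phi=(u^0+W_\varepsilon\phi,\phi)$. By (9) and skew-symmetry,
$$\rho\phi+F_\varepsilon(u^0+W_\varepsilon\phi)\rightharpoonup R\phi\quad\text{in }V^*.$$
Expanding the squares and using (4), (7) and $m_\varepsilon(u^0_\varepsilon)\rightharpoonup M\zeta$ gives
$$\mathsf E(U_\varepsilon^\phi)\overset*\rightharpoonup\mathsf E^*(u^0,\phi),\qquad \mathsf E\big((u_\varepsilon^0,u^1_\varepsilon)-U_\varepsilon^\phi\big)\overset*\rightharpoonup\mu^0+R(v^1-\phi)\cdot(v^1-\phi).$$
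Choose $\phi_\varepsilon\in V$ tending to $v^1$ in $L^2_R$ so slowly that these three limits hold with $\phi_\varepsilon$ on the left and $v^1$ on the right. This is a diagonal argument: convergence of the total energy gives uniform bounds, so countably many test functions suffice. Note that $W_\varepsilon\phi_\varepsilon\to0$ in $L^2$.

Let $y_\varepsilon$ solve
$$\rho y_\varepsilon''+\mathcal Ay_\varepsilon+(F_\varepsilon+H_\varepsilon)y_\varepsilon'=f-g$$
with initial data $U_\varepsilon^{\phi_\varepsilon}$. By Theorem 1, applied without $G_\varepsilon$, and uniqueness, $y_\varepsilon\overset*\rightharpoonup u$. By (2) and (E), $\lim\int_Q\mathsf E(y_\varepsilon,y_\varepsilon')\le\int_Q\mathsf E^*(u,u')$. Equivalently,
$$\lim_{\varepsilon\to0}\int_Q\mathsf E(y_\varepsilon-u,y_\varepsilon'-u')\le\int_QMu'\cdot u'.$$
By (12), the elastic part of the left side already accounts for the whole right side. Hence $y_\varepsilon'\to u'$ strongly in $L^2(Q)$.

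Now take $w=u'$ in (17) and set $r_\varepsilon=u_\varepsilon-y_\varepsilon-z_\varepsilon$. Then
$$r_\varepsilon'\overset*\rightharpoonup0,\qquad G_\varepsilon r_\varepsilon'\overset*\rightharpoonup g-\mathcal Gu',\qquad \mathsf E(r_\varepsilon,r_\varepsilon')(0)\overset*\rightharpoonup\mu^0 .$$
Moreover
$$P_\varepsilon r_\varepsilon=g-\mathcal Gu'+(f_\varepsilon-f)+G_\varepsilon(u'-y_\varepsilon')$$
converges strongly in $X$. So the work term in (15) for $r_\varepsilon$ tends to zero, and
$$\limsup_{\varepsilon\to0}\rho\|r_\varepsilon'(s)\|^2_{L^2(D_s)}\le\mu^0(\overline{D_0}).$$
With (16), this gives (14).

**Proof of (c).** Define $\Lambda(E)\xi=\mathcal G(1_E\xi)$ for $\xi\in\mathbb R^N$. Since $\|\Lambda(E)\|_{L^2(Q)}\le C|E|^{1/2}$, $\Lambda$ is countably additive and absolutely continuous. If simple functions $w_k$ tend to $w$ in $L^2$ and a.e., then for every $E$,
$$\int_Ed\Lambda\,w_k=\mathcal G(1_Ew_k)\to\mathcal G(1_Ew).$$
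This is integrability of $w$, with the stated formula.

Finally, let $Z$ be the relatively closed set of vertices whose open cone meets $E$ in a null set, and let $U$ be the union of these cones. Countably many of them cover $U$, so (13) gives $\Lambda(E)=0$ a.e. in $U$. Each line $\{x=\text{const}\}$ through $\Omega$ contains at most one point of $Z\setminus U$. Hence $Z\setminus U$ is null. $\square$

## 4. Hypothesis (E) cannot simply be dropped

Theorem 5.9 of [BC] asserts (13) and (14), with unspecified constants, under (1) alone. This is false. In the example below, $H_\varepsilon$ compresses a wave, raises its frequency without changing its energy, and spreads it out again. The weak limit no longer sees the wave, but $G_\varepsilon$ does.

**Proposition 3.** *Let $N=3$, $p>3$, $\rho=1$, $A=2\,\mathrm{Id}$ and $F_\varepsilon=0$, and let $\Omega$ be the unit ball. There are $T$ and fields satisfying (1) such that, along any subsequence and for any constants, no operator $\mathcal G$ satisfies both (14) and the first bound in (13).*

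*Proof.* Shift the time interval to $(-t_0,t_0)$, with $t_0$ small and fixed, and let $\varepsilon<t_0$. Write $x$ for the first coordinate and identify the $(e_2,e_3)$-plane with $\mathbb C$. Let $J$ act as multiplication by $i$ on this plane, with $Je_1=0$. We take $H_\varepsilon=h_\varepsilon(t,x)J$ and $G_\varepsilon=k_\varepsilon(t,x)J$.

For a $\mathbb C$-valued displacement $v(t,x)$, put $\partial_\pm=\partial_t\pm\partial_x$ and $Z_\pm=\partial_\mp v$. The equation $P_\varepsilon v=0$ becomes
$$\partial_\pm Z_\pm+\tfrac i2(h_\varepsilon+k_\varepsilon)(Z_++Z_-)=0.\tag{18}$$
This system conserves the $L^2(\mathbb R)$ norm of $(Z_+,Z_-)$.

**Scales.** Fix smooth positive functions $\sigma,\bar\sigma$ on $\mathbb R$ such that $\sigma(t)=|t|$ for $|t|\ge1$, $\bar\sigma(t)=|t|$ for $t\le-1$, and $\bar\sigma(t)=1$ for $t\ge0$. Set
$$d=\varepsilon\sigma(t/\varepsilon),\qquad\ell=d^p,\qquad r=\ell^3,\qquad\omega=\big(\varepsilon\bar\sigma(t/\varepsilon)\big)^{-6p},$$
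$$\theta_\pm=\int_{-t_0}^{t\pm x}\omega,\qquad\Phi=\theta_+-\theta_- .$$
Then $d\asymp\max(|t|,\varepsilon)$ and $\omega r^2\ge1/C$. Each time derivative of $\ell$, $r$ or $\omega$ costs at most a factor $C/d$. For $|x|\le\ell$, it follows that
$$\Phi_x\asymp|\partial_\pm\Phi|\asymp\omega,\qquad|\Phi_t|\le C\omega|x|/d,\qquad|\nabla^2\Phi|\le C\omega/d .$$
Take $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. Put
$$n=\chi(x/\ell)\sqrt{\frac r{r^2+x^2}},\qquad b=-\chi(x/\ell)\frac x{r^2+x^2},\qquad\kappa=\frac{xr'}{2r}.$$
We have $1\le\|n\|_{L^2(\mathbb R)}\le2$, and
$$|b|\le1/r,\qquad|xb|\le1,\qquad|b_x|\le C/r^2,\qquad|b_t|\le C/(rd).$$

**The fields.** Define
$$\psi_\varepsilon=-\frac{4b\cos\Phi}{\Phi_x},\qquad h_\varepsilon=\partial_x\psi_\varepsilon=4b\sin\Phi+O(1),\qquad k_\varepsilon=1_{\{|x|<t\}}\cos\theta_- .$$
On $\{|x|<t\}$ we have $\theta_\pm=\text{const}+\varepsilon^{-6p}(t\pm x)$, so $k_\varepsilon\overset*\rightharpoonup0$.

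The bounds above give $|\psi_\varepsilon|+|\partial_t\psi_\varepsilon|\le C/d$, with support in $|x|\le\ell=d^p$. So $\psi_\varepsilon(t)$ and $\partial_t\psi_\varepsilon(t)$ are uniformly bounded in $L^p(\mathbb R)$. Near a fixed $t<0$, they are independent of $\varepsilon$ for small $\varepsilon$. Near a fixed $t>0$, they tend to zero, because eventually $\psi_\varepsilon=-2\varepsilon^{6p}\,b\cos(2\varepsilon^{-6p}x)$ with $b$ independent of $\varepsilon$. By dominated convergence, $\psi_\varepsilon$ converges in $H^1(-t_0,t_0;L^p)$. Thus (1) holds.

**An approximate solution.** Let $\alpha=n(1+\kappa)$ and $\beta=n(1-\kappa)$. Insert $(Z_+,Z_-)=(\alpha e^{i\theta_-},\beta e^{i\theta_+})$ in (18). Up to phase factors and terms that are $O(1)$ in $L^2$, the two residuals are
$$(\partial_+\alpha-b\beta)+b\alpha(e^{i\Phi}-e^{-i\Phi})+b\beta e^{2i\Phi},$$
$$(\partial_-\beta+b\alpha)+b\beta(e^{i\Phi}-e^{-i\Phi})-b\alpha e^{-2i\Phi}.$$

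For $|x|\le\ell/2$, we have $n_x=bn$ and $n_t+2\kappa n_x+\kappa_xn=0$. There the two leading brackets equal $\pm\partial_t(n\kappa)=O(n\ell/d^2)$. For $\ell/2\le|x|\le\ell$, they are $O(\sqrt r/\ell^2)=O(\ell^{-1/2})$. So they are $O(1)$ in $L^2$.

Every other term has the form $\lambda e^{ij\Phi}$ with $j\ne0$, $\|\lambda\|_{L^2}\le C/r$ and $\|\partial_\pm\lambda\|_{L^2}\le C/r^2$. Cancel it by subtracting $\lambda e^{ij\Phi}/(ij\,\partial_\pm\Phi)$ from the amplitude of the corresponding $Z_\pm$. These corrections have $L^2$ norm $O(1/(r\omega))=O(r)$. They create new residuals of norm $O(1/(r^2\omega))=O(1)$. The corrected pair therefore solves (18) up to a residual bounded in $L^2$, uniformly in $t$ and $\varepsilon$.

**The contradiction.** Fix $\tau<t_0/4$ and take $\varepsilon<\tau/2$. All constants below are independent of $\tau$ and $\varepsilon$. Let $(Z_+,Z_-)$ be the exact solution of (18) equal to $(\alpha e^{i\theta_-},\beta e^{i\theta_+})$ at $t=-\tau$, and let
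$$v_\varepsilon=\tfrac12\int_{-\infty}^x(Z_--Z_+).$$
Then $2v_\varepsilon'=Z_++Z_-$, and $v_\varepsilon$ is independent of $\varepsilon$ for $t\le-\tau$. Duhamel's formula gives
$$\big\|2v_\varepsilon'-n(e^{i\theta_-}+e^{i\theta_+})\big\|_{L^2(\mathbb R)}\le C\tau\qquad(|t|\le\tau).\tag{19}$$
Also $\|v_\varepsilon'(t)\|_{L^2}\le C$ and $|v_\varepsilon(-\tau)|\le C\tau^{p/2}$. Hence $\|v_\varepsilon(t)\|_{L^2(-1,1)}\le C\tau$ for $|t|\le2\tau$.

Let $\eta(t)$ rise smoothly from $0$ to $1$ on $[-2\tau,-\tau]$, with $|\eta'|\le2/\tau$. The force $f=P_\varepsilon(\eta v_\varepsilon)$ is supported in that time interval and is independent of $\varepsilon$. Let $u_\varepsilon$ solve $P_\varepsilon u_\varepsilon=f$ in $\Omega$ with zero initial and boundary data, so that $\mu^0=0$.

The cone with vertex $(t_0/2,0)$ stays away from $\partial\Omega$. Cut off $\eta v_\varepsilon$ near $\partial\Omega$ and apply (15) to its difference with $u_\varepsilon$. This shows that $u_\varepsilon=\eta v_\varepsilon$ in the cone. So any limit $u$ satisfies
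$$\int_{-t_0}^\tau\|u'(t)\|_{L^2(D_t)}\,dt\le C\tau .$$

On the other hand, $k_\varepsilon(e^{i\theta_-}+e^{i\theta_+})\overset*\rightharpoonup\frac12$ on $\{|x|<t\}$. By (19), for a.e. $s\in(0,\tau)$ we have $g(s)=\frac i4n(s)+O(\tau)$ in $L^2(D_s)$, where $n$ is evaluated with $d=s$. Since $D_s$ contains a fixed ball about the origin,
$$\|g(s)\|_{L^2(D_s)}\ge 1/C-C\tau .$$
But (14) would force $g=\mathcal Gu'$ in the cone, and then (13) would give $\|g(s)\|_{L^2(D_s)}\le C\tau$. This is impossible for small $\tau$. $\square$

The normalization $G_\varepsilon=H_\varepsilon=0$ at the initial time, mentioned in the introduction of [BC], can also be imposed. It suffices to multiply $H_\varepsilon$ by a fixed cutoff vanishing near $-t_0$, where $u_\varepsilon=0$.
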